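\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\X{\mathcal{X}}
\newcommand\zalpha{\Z\alpha+\Z}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\mes{\operatorname{mes}}
\newcommand\bmo{\operatorname{BMO}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\theenumi{\roman{enumi}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem-main}{Theorem}
\newtheorem{corollary-main}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}

\begin{document}

\title[The spectra of a simple quasicrystal]
{The spectra on which a simple quasicrystal\\ gives a Riesz basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

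\subjclass[2020]{42C15, 11K38, 52C23}
\keywords{Riesz bases, quasicrystals, bounded remainder sets,
Muckenhoupt condition, bounded mean oscillation}

\begin{abstract}
We prove that the exponentials with frequencies in a simple quasicrystal
form a Riesz basis on a Riemann measurable set if and only if the set has
the critical measure and is a bounded remainder set. Sufficiency is due to
Kozma--Lev and Grepstad--Lev; we prove necessity, in all dimensions. For
general measurable sets both implications fail, and in the periodic setting
we give the exact criterion. We also construct, for every irrational
rotation, a union of two intervals whose discrepancy is unbounded but
belongs to $\bmo$. This settles two questions of Kozma and Lev.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Sampling and interpolation}
Let $S\subset\R^d$ be a bounded measurable set, and write
$e(x)=\exp 2\pi i x$. For a discrete set $\Lambda\subset\R^d$ consider the
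system
\[
E(\Lambda)=\{e(\ip{\lambda}{x}) : \lambda\in\Lambda\}.
\]
It is a frame in $L^2(S)$ when $\Lambda$ is a set of sampling for the
functions with spectrum in $S$, a Riesz sequence when $\Lambda$ is a set of
interpolation, and a Riesz basis when both hold. By Landau's theorem
\cite{landau}, a Riesz basis must have uniform density $\mes S$. Every
finite union of intervals has such a basis \cite{kozma-nitzan}, but there
are sets that have none \cite{kno}, among them balls and triangles
\cite{ortega} (see also \cite{wan}).

Olevskii and Ulanovskii \cite{ou} found sets $\Lambda$ which are
\emph{universal}: they give a frame on every compact set of measure less
than their density, and a Riesz sequence on every open set of greater
measure. Matei and Meyer \cite{mm-variant,mm-simple} showed that simple
quasicrystals are universal, and asked what happens at the critical
measure. That question is the subject of this paper.

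\subsection{Simple quasicrystals}
Fix $\alpha,\beta\in\R^d$, where $1,\alpha_1,\dots,\alpha_d$ are linearly
independent over the rationals. The groups
\[
G=\Z+\Z\alpha_1+\dots+\Z\alpha_d\subset\R,
\qquad G^*=\Z\alpha+\Z^d\subset\R^d
\]
are dense. For $t=\ip{\alpha}{k}+l\in G$, where $k\in\Z^d$ and $l\in\Z$,
put $\lambda(t)=k+t\beta$. A bounded \emph{window} $W\subset\R$ defines the
cut-and-project set
\[
\Lambda(W)=\{\lambda(t): t\in G\cap W\}.
\]
If $W$ is a finite union of intervals, this set has uniform density
$\mes W$. Throughout, $I$ denotes a semi-closed interval, $[a,b)$ or
$(a,b]$, and $\Lambda(I)$ is called a \emph{simple quasicrystal}. We treat
two settings together.

In the \emph{periodic setting} $\beta=0$ and $|I|<1$, so that
\[
\Lambda(I)=\{k\in\Z^d : \ip{\alpha}{k}\in I \bmod 1\}.
\]
Here $S$ is a subset of $\T^d=\R^d/\Z^d$, which we identify with
$[0,1)^d$. The case $d=1$ is the one studied by Kozma and Lev \cite{kl}.

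In the \emph{non-periodic setting} the numbers
$\beta_1,\dots,\beta_d,1+\ip{\alpha}{\beta}$ are linearly independent over
the rationals. Every simple quasicrystal in $\R^d$ takes this form after a
linear change of variables \cite[Section 4]{gl-riesz}.

\subsection{Bounded remainder sets}
The \emph{discrepancy} of $S$ is
\[
D_n(x)=\sum_{k=0}^{n-1}\sum_{m\in\Z^d}\1_S(x+k\alpha+m)-n\mes S .
\]
One calls $S$ a \emph{bounded remainder set} if $|D_n(x)|\leq C$ for all
$n$ and almost all $x$. By theorems of Hecke \cite{hecke} and Kesten
\cite{kesten}, an interval has this property exactly when its length is in
$\zalpha$. Oren \cite{oren} proved that for a finite union of intervals the
discrepancy is bounded (at one point $x$, or equivalently at all points) if
and only if
\begin{equation}\label{eq:oren}
\text{each coset of $G$ contains equally many left and right endpoints.}
\end{equation}
A bounded set is \emph{Riemann measurable} if its boundary has measure zero.
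Grepstad and Lev \cite{gl-brs} showed that such a set has bounded remainder
if and only if it is equidecomposable, by translations from $G^*$, to a
parallelepiped spanned by vectors of $G^*$.

The following theorem was proved by Kozma and Lev \cite{kl} for finite
unions of intervals in $\T$, and by Grepstad and Lev \cite{gl-riesz} in
general, in both settings.

\begin{theorem-a}[\cite{kl,gl-riesz}]
Let $S$ be Riemann measurable.
\begin{enumerate}
\item If $S$ is a bounded remainder set and $\mes S=|I|$, then
$E(\Lambda(I))$ is a Riesz basis in $L^2(S)$.
\item If $|I|\notin G$, then $E(\Lambda(I))$ is not a Riesz basis in
$L^2(S)$.
\end{enumerate}
\end{theorem-a}

Enstad and van Velthoven \cite[Theorem 1.3]{ev} have since shown that over a
repetitive set, such as $\Lambda(I)$, an exponential frame or Riesz sequence
of density $\mes S$ is automatically a Riesz basis in $L^2(S)$.

\subsection{Riesz bases and bounded remainder}
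Theorem A determines the windows for which a Riemann measurable spectrum
exists, but not the spectra themselves. The problem of describing them was
posed in \cite[Section 6.2, question (a)]{kl}, and it remained open in
\cite{gl-riesz}. Our main result solves it. The result also covers the
classes of sets that occur in the theorem of Matei and Meyer.

\begin{theorem-main}\label{thm:main}
Let $S$ be a bounded set which is Riemann measurable, or open, or closed.
Then $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$ if and only if $S$
agrees, up to measure zero, with a Riemann measurable bounded remainder set
of measure $|I|$.
\end{theorem-main}

Combining this with the theorems of Oren and of Enstad and van Velthoven
quoted above, we obtain two corollaries.

\begin{corollary-main}\label{cor:multiband}
Let $d=1$ and let $S$ be a finite union of intervals. Then $E(\Lambda(I))$
is a Riesz basis in $L^2(S)$ if and only if $\mes S=|I|$ and $S$ satisfies
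\eqref{eq:oren}.
\end{corollary-main}

\begin{corollary-main}
Let $S$ be as in Theorem \ref{thm:main}, with $\mes S=|I|$. If $S$ does not
agree almost everywhere with a Riemann measurable bounded remainder set,
then $E(\Lambda(I))$ is neither a frame nor a Riesz sequence in $L^2(S)$.
\end{corollary-main}

We prove the necessity for a larger class of windows. By a
\emph{multiband set} we mean a finite union of bounded, non-degenerate
intervals with disjoint closures.

\begin{theorem-main}\label{thm:necessary}
Let $W\subset\R$ be a multiband set and $S\subset\R^d$ a bounded measurable
set. Suppose that $E(\Lambda(W))$ is a Riesz basis in $L^2(S)$. Then:
\begin{enumerate}
\item $W$ satisfies \eqref{eq:oren}; in particular $\mes S=\mes W\in G$.
\item If $S$ is Riemann measurable, open or closed, then it agrees up to
measure zero with a Riemann measurable bounded remainder set.
\end{enumerate}
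\end{theorem-main}

Part (i) removes the regularity assumption from Theorem A(ii).

\subsection{Measurable spectra}
One would like Theorem \ref{thm:main} to hold with no assumption on $S$. It
does not, and in the periodic setting we can say what replaces it. The
\emph{ergodic Hilbert transform}
\[
Hf(x)=\lim_{N\to\infty}\sum_{k=1-N}^{N}\frac{f(x+k\alpha)}{k-\frac12},
\qquad f\in L^2(\T^d),
\]
exists almost everywhere and is bounded on $L^2(\T^d)$, by Cotlar's theorem
\cite{cotlar}. (Our kernel differs from the usual $1/k$ by a summable
sequence.) For a measurable set $S\subset\T^d$ put
\[
h=H\1_S,\qquad h_n(x)=\sum_{k=0}^{n-1}h(x+k\alpha).
\]

\begin{theorem-main}\label{thm:a2}
In the periodic setting, let $S\subset\T^d$ be any measurable set. Then
$E(\Lambda(I))$ is a Riesz basis in $L^2(S)$ if and only if $\mes S=|I|$
and the function
\begin{equation}\label{eq:a2}
M(x)=\sup_{N\geq1}\Big(\frac1N\sum_{n=0}^{N-1}e^{2h_n(x)}\Big)
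\Big(\frac1N\sum_{n=0}^{N-1}e^{-2h_n(x)}\Big)
\end{equation}
is essentially bounded.
\end{theorem-main}

\begin{theorem-main}\label{thm:examples}
In the periodic setting, let $d=1$ and $|I|\in\zalpha$. There are measurable
sets $S_1,S_2\subset\T$ of measure $|I|$ such that:
\begin{enumerate}
\item $S_1$ is a bounded remainder set, but $E(\Lambda(I))$ is not a Riesz
basis in $L^2(S_1)$.
\item $S_2$ is not a bounded remainder set, but $E(\Lambda(I))$ is a Riesz
basis in $L^2(S_2)$.
\end{enumerate}
\end{theorem-main}

\subsection{Discrepancy and BMO}
A sequence belongs to $\bmo$ if its mean deviation from its average, over
blocks of consecutive indices, is uniformly bounded. The proofs of Theorem
A(ii) in \cite{kl,gl-riesz} show that the Riesz basis property places the
discrepancy in $\bmo$. For a single interval this forces the discrepancy to
be bounded \cite{kl}. Kozma and Lev asked whether the same is true for
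finite unions of intervals \cite[Section 6.2, question (c)]{kl}; a positive
answer would have given Corollary \ref{cor:multiband}. The answer is
negative.

\begin{theorem-main}\label{thm:bmo}
For every irrational $\alpha$ there is a union of two intervals
$S\subset\T$ such that the sequence $\{D_n(0)\}$ is unbounded and belongs
to $\bmo$.
\end{theorem-main}

\subsection{Outline}
As in \cite{kl,gl-riesz}, we begin with the duality of Matei and Meyer,
which turns the problem into a family of problems on the line. Section
\ref{sec:duality} gives a version for measurable sets. The earlier proofs
then examine one member of the family. We instead compare two nearby
members. The main step, in Section \ref{sec:thin}, shows that two Riesz
bases on a multiband set which differ on a sufficiently thin set have
counting functions at bounded distance. Theorems \ref{thm:main} and
\ref{thm:necessary} follow in Section \ref{sec:necessity}. Theorems
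\ref{thm:a2} and \ref{thm:examples} are proved in Section
\ref{sec:measurable}, and Theorem \ref{thm:bmo} in Section \ref{sec:bmo}.


\section{Duality for measurable sets}\label{sec:duality}

\subsection{}
A family $\{f_i\}$ in a Hilbert space is a Riesz basis \emph{with bounds}
$A,B>0$ if it is complete and
\[
A\sum|c_i|^2\leq\Big\|\sum c_if_i\Big\|^2\leq B\sum|c_i|^2
\]
for all finite sequences $\{c_i\}$. Equivalently, the synthesis operator
$T:c\mapsto\sum c_if_i$ satisfies
\begin{equation}\label{eq:bounds}
A\leq T^*T\leq B,\qquad A\leq TT^*\leq B .
\end{equation}
These conditions are symmetric in $T$ and the analysis operator $T^*$.

Let $\{f_i\}_{i\in\X}$ be a countable Bessel family, that is, one whose
synthesis operator is bounded. We call $X\subset\X$ a \emph{basis set} if
$\{f_i\}_{i\in X}$ is a Riesz basis. We write $X_j\to X$ if the indicator
functions converge pointwise. The first part of the next lemma is a simple
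case of Beurling's method of weak limits.

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item If the $X_j$ are basis sets with bounds $A,B$ and $X_j\to X$, then $X$
is a basis set with bounds $A,B$.
\item If $X,Y$ are basis sets, then $\#(X\setminus Y)=\#(Y\setminus X)$. In
particular, neither is a proper subset of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Every finite subset of $X$ lies in $X_j$ for large $j$, which gives the
first condition in \eqref{eq:bounds}. The second follows because
$\sum_{X_j}|\ip{f}{f_i}|^2\to\sum_X|\ip{f}{f_i}|^2$ by dominated
convergence. In (ii), both numbers equal the codimension of the closed span
of $\{f_i\}_{i\in X\cap Y}$.
\end{proof}

\subsection{}
For $u=n\alpha+m\in G^*$ put $\lambda^*(u)=n+\ip{\beta}{u}$, and define the
dual set
\[
\Lambda^*(S)=\{\lambda^*(u):u\in G^*\cap S\}\subset\R .
\]
We regard $\Lambda(W)$ and $\Lambda^*(S)$ as families indexed by $t$ and
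$u$, so that repeated points count with multiplicity. The points
$(\lambda(t),t)$, $t\in G$, form a lattice $\Gamma\subset\R^d\times\R$ of
determinant $1$. Since
\[
\ip{\lambda(t)}{u}-\lambda^*(u)\,t=\ip{k}{m}-nl ,
\]
the dual lattice consists of the points $(u,-\lambda^*(u))$, $u\in G^*$. For
bounded $W$ and $S$, the families $\Lambda(W-y)$ and $\Lambda^*(S-x)$ thus
have a bounded number of points in each unit cube, uniformly in $x$ and $y$.
Their exponential systems are therefore uniformly Bessel on any fixed
bounded set.

The next lemma is the duality of \cite{mm-variant,mm-simple} with the
regularity assumptions removed. The proof is a fiberization, in the manner
of Ron and Shen \cite{ron-shen}.

\begin{lemma}\label{lem:duality}
Let $S\subset\R^d$ and $W\subset\R$ be bounded measurable sets. The
following are equivalent:
\begin{enumerate}
\item For almost every $y\in\R$, the system $E(\Lambda(W-y))$ is a Riesz
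basis in $L^2(S)$ with bounds $A,B$.
\item For almost every $x\in\R^d$, the system $E(\Lambda^*(S-x))$ is a Riesz
basis in $L^2(W)$ with bounds $A,B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega=(z,y)\in\R^d\times\R$ and $x\in\R^d$ define
\begin{align*}
&T_\omega:\ell^2(G\cap(W-y))\to L^2(S),
&&T_\omega c=\sum_t c_t\,e(\ip{z+\lambda(t)}{\cdot\,}),\\
&R_x:L^2(W)\to\ell^2(G^*\cap(S-x)),
&&(R_x\varphi)_u=\int_W\varphi(s)\,e(\lambda^*(u)s)\,ds .
\end{align*}
Let $Q$ be a fundamental domain of $\Gamma$. Multiplication by
$e(\ip{z}{\cdot\,})$ is unitary, and translating $\omega$ by an element of
$\Gamma$ only relabels the exponentials. So (i) says that $T_\omega$
satisfies \eqref{eq:bounds} for almost every $\omega\in Q$. Likewise, after
complex conjugation, (ii) says that $R_x$ satisfies \eqref{eq:bounds} for
almost every $x$. A direct integral satisfies \eqref{eq:bounds} if and only
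if almost all its fibers do. It thus suffices to show that
\[
T=\int_Q^\oplus T_\omega\,d\omega\qquad\text{and}\qquad
R=\int_{\R^d}^\oplus R_x\,dx
\]
differ by unitary maps of their domains and of their target spaces.

Identify the domain of $T$ with $L^2(\R^d\times W)$ by
$c_t(\omega)=c(z+\lambda(t),y+t)$. The partial Fourier transform
\[
C(x,s)=\int_{\R^d}c(\xi,s)\,e(\ip{\xi}{x})\,d\xi
\]
maps this space unitarily onto the domain of $R$. Suppose that $c$ is
bounded with compact support; such functions are dense. Then $f=Tc$ is given
by
\[
f(\omega,x)=\sum_{t\in G}c(z+\lambda(t),y+t)\,e(\ip{z+\lambda(t)}{x}),
\qquad x\in S,
\]
which is $\Gamma$-periodic in $\omega$. Its Fourier coefficient at
$(u,-\lambda^*(u))$ is
\[
f_u(x)=\int_Q f(\omega,x)\,e(-\ip{u}{z}+\lambda^*(u)y)\,d\omega
=\int_W C(x-u,s)\,e(\lambda^*(u)s)\,ds .
\]
Hence $f_u(x+u)=(R_xC(x,\cdot))_u$ whenever $u\in S-x$. By Parseval's
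theorem, the map taking $f$ to the field
$x\mapsto\{f_u(x+u)\}_{u\in G^*\cap(S-x)}$ is unitary from $L^2(Q\times S)$
onto the target space of $R$. This proves the lemma.
\end{proof}

\subsection{}
If $W$ is a multiband set with endpoints $a_i<b_i$, let
$W^+=\bigcup[a_i,b_i)$ and $W^-=\bigcup(a_i,b_i]$.

\begin{lemma}\label{lem:windows}
Let $W$ be a multiband set and $S$ a bounded measurable set. If
$E(\Lambda(W))$ is a Riesz basis in $L^2(S)$ with bounds $A,B$, then so are
$E(\Lambda(W^\pm-y))$ for every $y\in\R$, and statement \textup{(ii)} of
Lemma \ref{lem:duality} holds. Conversely, that statement implies that
$E(\Lambda(W^\pm))$ are Riesz bases in $L^2(S)$.
\end{lemma}

\begin{proof}
If $y_j\to y$ strictly from the right, then
$G\cap(W-y_j)\to G\cap(W^+-y)$. Limits from the left give $W^-$ instead. For
$t\in G$ we have $\Lambda(W-t)=\Lambda(W)-\lambda(t)$, so these translates
all give Riesz bases with bounds $A,B$. Taking $y_j\in G$ and using Lemma
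\ref{lem:limits}(i) proves the first claim. Since
$G\cap(W-y)=G\cap(W^+-y)$ for all but countably many $y$, Lemma
\ref{lem:duality} now applies. For the converse, let $y_j\to0$ from the
right or from the left, within the set of full measure provided by Lemma
\ref{lem:duality}.
\end{proof}


\section{Riesz bases that differ on a thin set}\label{sec:thin}

\subsection{}
In this section $W$ is a multiband set and $\{\nu_i\}_{i\in\X}$ is a
countable family of real numbers. For $Z\subset\X$ and an interval $J$, put
\[
Z(J)=\{i\in Z:\nu_i\in J\},\qquad N(Z,L)=\sup_{a\in\R}\#Z([a,a+L]).
\]
We assume that $N(\X,1)<\infty$. Then $\{e(\nu_it)\}_{i\in\X}$ is a Bessel
family in $L^2(W)$, and basis sets refer to this family. A sequence of sets
$Z_j\subset\X$ is \emph{thin} if
\[
\lim_{L\to\infty}\ \limsup_{j\to\infty}\ \frac{N(Z_j,L)}{L}=0 .
\]

\begin{theorem}\label{thm:thin}
Let $X_j,Y_j\subset\X$ be basis sets with common bounds $A,B$, and suppose
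that the sequence $X_j\triangle Y_j$ is thin. Then there is a constant $C$
such that
\[
|\#X_j(J)-\#Y_j(J)|\leq C
\]
for all large $j$ and all bounded intervals $J$.
\end{theorem}

For $c\in\ell^2(\X)$ write $f_c(t)=\sum c_ie(\nu_it)$, and let $K$ be the
Gram operator on $\ell^2(\X)$,
\[
\ip{Kc}{c'}=\int_Wf_c\,\overline{f_{c'}}\,dt .
\]
Let $P_Z$ be the coordinate projection onto $\ell^2(Z)$. A bounded operator
on $\ell^2(\X)$ is \emph{$R$-banded} if its matrix entry at $(i,k)$ vanishes
whenever $|\nu_i-\nu_k|>R$. The operator $K$ behaves like a Hilbert
transform, and in general it is not a norm limit of banded operators. On
thin sets, however, it can be approximated.

\subsection{}
The next lemma is where we use the finiteness of $\partial W$.

\begin{lemma}\label{lem:sieve}
For each $R\geq1$ there is an $R$-banded operator $K_R$ such that
\[
\|(K-K_R)P_Z\|\leq C\,\big(N(Z,2R)/R\big)^{1/2}
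\]
for all $Z\subset\X$, where $C$ does not depend on $R$ or $Z$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\varphi$ with $\int\varphi=1$ and
$\widehat\varphi$ supported in $[-1,1]$. Let $w_R$ be the convolution of
$\1_W$ with $R\varphi(Rt)$. For finitely supported $c,c'$ define
\[
\ip{K_Rc}{c'}=\int_\R w_R\,f_c\,\overline{f_{c'}}\,dt .
\]
The entries of $K_R$ vanish for $|\nu_i-\nu_k|>R$, because $\widehat{w}_R$
is supported in $[-R,R]$.

Let $\rho(t)=\sigma(t)+\sigma(t-\frac12)$, where
$\sigma(t)=(\sin\pi t/\pi t)^2$. Then $\rho$ is integrable, $\widehat\rho$
is supported in $[-1,1]$, and $\rho(t)$ is at least a positive multiple of
$(1+|t|)^{-2}$. Therefore
\[
|\1_W(t)-w_R(t)|\leq\int_{|s|\geq R\operatorname{dist}(t,\partial W)}
|\varphi(s)|\,ds\leq C\sum_{b\in\partial W}\rho(R(t-b)).
\]
The Fourier transform of $\rho(R(t-b))$ is bounded by $\|\rho\|_1/R$ and is
supported in $[-R,R]$. If $c$ is finitely supported in $Z$, expanding the
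square and using $2|c_ic_k|\leq|c_i|^2+|c_k|^2$ gives
\[
\int_\R\rho(R(t-b))\,|f_c(t)|^2\,dt
\leq\frac{\|\rho\|_1}{R}\,N(Z,2R)\,\|c\|^2 .
\]
The same holds for any finitely supported $c'$, with $\X$ in place of $Z$,
and $N(\X,2R)\leq CR$. The Cauchy--Schwarz inequality now yields
\[
|\ip{(K-K_R)c}{c'}|\leq C\,\big(N(Z,2R)/R\big)^{1/2}\,\|c\|\,\|c'\| .
\]
This is the required estimate. Taking $Z=\X$ shows also that $K_R$ is
bounded.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $Z_j$ be thin and let $Y_j\subset\X$ be arbitrary. For every integer
$r\geq0$ and every $\eps>0$ there are a number $R$ and $R$-banded operators
$V_j$ such that
\[
\|(P_{Y_j}K)^rP_{Z_j}-V_j\|\leq\eps\qquad\text{for all large $j$.}
\]
\end{lemma}

\begin{proof}
For $r=0$ take $V_j=P_{Z_j}$. Assume the claim for $r$, and choose $R$ and
$V_j$ with error at most $\eta\leq1$. Replacing $V_j$ by $V_jP_{Z_j}$, we
may assume that $V_j=P_{Z_j'}V_j$, where
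\[
Z_j'=\{i\in\X:|\nu_i-\nu_k|\leq R\text{ for some }k\in Z_j\}.
\]
The sequence $Z_j'$ is thin, since
$N(Z_j',L)\leq N(\X,2R)\,N(Z_j,L+2R)$. By Lemma \ref{lem:sieve} there is
$R'$ such that $\|(K-K_{R'})P_{Z_j'}\|\leq\eta$ for all large $j$. The
operator $P_{Y_j}K_{R'}V_j$ is $(R+R')$-banded, and its distance from
$(P_{Y_j}K)^{r+1}P_{Z_j}$ is at most $\eta\|K\|+\eta(\|K\|^r+1)$. This is at
most $\eps$ if $\eta$ is small enough.
\end{proof}

\subsection{}
We now expand one basis in the other and count dimensions, as in the
comparison argument of Ramanathan and Steger \cite{rs}. Thinness is what
makes the error in this count bounded.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Put $Z_j=X_j\setminus Y_j$. The operator $K_j=P_{Y_j}KP_{Y_j}$, acting on
$\ell^2(Y_j)$, has spectrum in $[A,B]$. Define
\[
T_j=K_j^{-1}P_{Y_j}KP_{Z_j}.
\]
Let $c\in\ell^2(Z_j)$. Since $Y_j$ is a basis set, there is
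$c'\in\ell^2(Y_j)$ with $f_{c'}=f_c$ in $L^2(W)$. Then
$P_{Y_j}Kc'=P_{Y_j}Kc$, so $c'=T_jc$. The sequences
\[
c-P_{X_j\cap Y_j}c'\in\ell^2(X_j)\qquad\text{and}\qquad
P_{Y_j\setminus X_j}c'\in\ell^2(Y_j)
\]
represent the same function in $L^2(W)$, and the first has norm at least
$\|c\|$. Hence
\begin{equation}\label{eq:lower}
\|P_{Y_j\setminus X_j}T_jc\|\geq(A/B)^{1/2}\|c\|,\qquad c\in\ell^2(Z_j).
\end{equation}

Approximate $1/s$ uniformly on $[A,B]$ by a polynomial $p(s)$. Then $T_j$ is
approximated in norm, uniformly in $j$, by $p(K_j)P_{Y_j}KP_{Z_j}$. This is
a linear combination of the operators $(P_{Y_j}K)^rP_{Z_j}$, with
coefficients independent of $j$. By Lemma \ref{lem:powers} there are $R$ and
$R$-banded operators $V_j$ such that
\[
\|T_j-V_j\|\leq\tfrac12(A/B)^{1/2}\qquad\text{for all large $j$.}
\]
By \eqref{eq:lower}, the operator $P_{Y_j\setminus X_j}V_j$ is injective on
$\ell^2(Z_j)$. It maps the sequences supported in $Z_j(J)$ to sequences
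supported in $(Y_j\setminus X_j)(J+[-R,R])$. Comparing dimensions, we get
\[
\#(X_j\setminus Y_j)(J)\leq\#(Y_j\setminus X_j)(J)+2N(\X,R).
\]
Thus $\#X_j(J)-\#Y_j(J)\leq2N(\X,R)$. Interchanging $X_j$ and $Y_j$ gives
the opposite bound.
\end{proof}


\section{Necessity of the bounded remainder condition}\label{sec:necessity}

Here we prove Theorem \ref{thm:necessary}. Together with Theorem A(i) it
gives Theorem \ref{thm:main}. We assume throughout that $E(\Lambda(W))$ is a
Riesz basis in $L^2(S)$, with bounds $A,B$.

\subsection{}
For every $y$, Lemma \ref{lem:windows} shows that $G\cap(W^+-y)$ and
$G\cap(W^--y)$ are both basis sets. The points lying only in the first
correspond to the left endpoints of $W$ in $y+G$. Those lying only in the
second correspond to the right endpoints in $y+G$. By Lemma
\ref{lem:limits}(ii) their numbers agree, which is \eqref{eq:oren}. It
follows that $\mes W=\sum b_i-\sum a_i\in G$. Landau's theorem gives
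$\mes S=\mes W$, and part (i) is proved.

\subsection{}
Fix an open cube $U$ containing $[0,1]^d$ and the closure of $S$. Put
\[
\X=G^*\cap(S-U),\qquad \nu_u=\lambda^*(u),\qquad
X(x)=G^*\cap(S-x)\quad(x\in U).
\]
By Lemma \ref{lem:windows} there is a set $\Omega$ of full measure in $U$
such that $X(x)$ is a basis set in $L^2(W)$, with bounds $A,B$, for all
$x\in\Omega$.

\begin{lemma}\label{lem:regular}
If $S$ is open or closed, then it agrees almost everywhere with a Riemann
measurable set.
\end{lemma}

\begin{proof}
Let $F$ be the set of points all of whose neighborhoods meet both $S$ and
its complement in positive measure. We claim that $F\cap\Omega$ is empty.

Suppose that $x\in F\cap\Omega$ and that $S$ is closed. Then $x\in S$.
Choose $x_j\in\Omega\setminus S$ tending to $x$. Along a subsequence
$X(x_j)\to X$, and $X$ is a basis set by Lemma \ref{lem:limits}(i). We have
$X\subset X(x)$, because $S$ is closed, and $0\in X(x)\setminus X$. This
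contradicts Lemma \ref{lem:limits}(ii). If $S$ is open, then $x\notin S$. We
choose $x_j\in\Omega\cap S$ and obtain in the same way a basis set
$X\supset X(x)$ with $0\in X\setminus X(x)$, again a contradiction.

Thus $\mes F=0$. Let $S'$ be the open set of points having a neighborhood
contained in $S$ up to measure zero. Then $\partial S'\subset F$, and $S'$
agrees with $S$ almost everywhere.
\end{proof}

\subsection{}
The hypothesis is unaffected by changing $S$ on a null set. So we may now
assume that $S$ is Riemann measurable, with $\X$ and $\Omega$ chosen for
this set.

\begin{lemma}\label{lem:near}
There are $\eta>0$ and $C$ such that $|D_n(x)-D_n(x')|\leq C$ for all $n$
and all $x,x'\in\Omega$ with $|x-x'|<\eta$.
\end{lemma}

\begin{proof}
Otherwise there are $x_j,x_j'\in\Omega$ with $|x_j-x_j'|\to0$ and
\begin{equation}\label{eq:blowup}
\sup_n|D_n(x_j)-D_n(x_j')|\to\infty .
\end{equation}
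For $u=k\alpha+m\in\X$ the difference $\lambda^*(u)-k$ is bounded, and each
$k$ occurs with a bounded number of $m$. Hence $N(\X,1)<\infty$, and
\begin{equation}\label{eq:count}
\#X(x)([0,n))=D_n(x)+n\mes S+O(1)
\end{equation}
uniformly in $x\in U$ and $n$.

We check that $Z_j=X(x_j)\triangle X(x_j')$ is thin. Let $\eps>0$. Since
$\partial S$ is compact and has measure zero, there is a continuous,
compactly supported $\psi\geq0$ with $\int\psi<\eps$ and $\psi\geq1$ in a
neighborhood of $\partial S$. If $u\in Z_j$, the segment from $x_j+u$ to
$x_j'+u$ meets $\partial S$. So for large $j$ we have $\psi(x_j+u)\geq1$ for
all $u\in Z_j$. The rotation by $\alpha$ is uniquely ergodic, so
\[
\frac1L\sum_{k=0}^{L-1}\sum_{m\in\Z^d}\psi(x+k\alpha+m)\to\int\psi
\qquad(L\to\infty)
\]
uniformly in $x\in\R^d$. It follows that
$\limsup_L\limsup_jN(Z_j,L)/L\leq\eps$, as required.

Theorem \ref{thm:thin} and \eqref{eq:count} now contradict
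\eqref{eq:blowup}.
\end{proof}

Since $\Omega$ is dense in $U$, any two points $x,x'\in\Omega\cap[0,1]^d$
can be joined by a chain of points of $\Omega$ with steps shorter than
$\eta$. The number of steps is bounded in terms of $\eta$ and $d$. Lemma
\ref{lem:near} gives $|D_n(x)-D_n(x')|\leq C'$, with $C'$ independent of
$n$, $x$ and $x'$. The function $D_n$ is $\Z^d$-periodic and has integral
zero over $[0,1]^d$. Integrating in $x'$, we obtain $|D_n(x)|\leq C'$ almost
everywhere. This completes the proof of Theorem \ref{thm:necessary}. \qed


\section{Measurable spectra}\label{sec:measurable}

\subsection{}
In this section we work in the periodic setting. Write $\tau x=x+\alpha$.
The dual sets are
\[
\Lambda_x(S)=\Lambda^*(S-x)=\{n\in\Z:x+n\alpha\in S\}.
\]
A weight $w$ on $\R$ satisfies the Muckenhoupt condition $A_2$ if the
product of the averages of $w$ and $1/w$ over an interval is uniformly
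bounded. The discrete $A_2$ condition for sequences is defined in the same
way. We use Pavlov's theorem in the following form.

\begin{theorem-b}[Pavlov \cite{pavlov}; see also \cite{hnp,ls}]
Let $\Lambda\subset\R\setminus\{0\}$ be separated. Then $E(\Lambda)$ is a
Riesz basis in $L^2(I)$ if and only if the product
\[
F(z)=\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\ |\lambda|<R}(1-z/\lambda)
\]
converges to an entire function of exponential type $\pi|I|$, and
$|F(t+i)|^2$ satisfies $A_2$.
\end{theorem-b}

\begin{proof}[Proof of Theorem \ref{thm:a2}]
By Landau's theorem we may assume that $\mes S=|I|$. By Lemma
\ref{lem:windows}, $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$ if and only
if almost all the systems $E(\Lambda_x(S))$ are Riesz bases in $L^2(I)$ with
common bounds. The optimal bounds are measurable and $\tau$-invariant, hence
constant almost everywhere. So the requirement of common bounds can be
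dropped.

For almost every $x$, the set $\Lambda_x(S)$ has density $|I|$ on each
half-line, and $h(x+n\alpha)$ exists for all $n\in\Z$. Fix such an $x$, and
apply Theorem B to $\Lambda_x(S)-\frac12$. The symmetric sums of the
reciprocals of these points converge, to $h(x)$. Together with the density,
this implies that $F$ is entire of exponential type $\pi|I|$
\cite[Chapter II]{levin}. It remains to decide when $e^{2\psi}$ satisfies
$A_2$, where $\psi(t)=\log|F(t-\frac12+i)|$.

For $n\in\Z$ and $0\leq s\leq1$ we have, summing symmetrically,
\[
\psi(n+s)-\psi(n)=\sum_k\1_S(x+(n+k)\alpha)\,\kappa_s(k),\qquad
\kappa_s(k)=\log\frac{|k-s+i|}{|k+i|}.
\]
Since $\kappa_s(k)=-s/(k-\frac12)+O(1/(1+k^2))$ uniformly in $s$, this gives
\begin{equation}\label{eq:slope}
\psi(n+s)=\psi(n)-s\,h(x+n\alpha)+O(1).
\end{equation}
For $s=1$ the error $r(k)=\kappa_1(k)+1/(k-\frac12)$ satisfies
$r(1-k)=-r(k)$ and $r(k)=O(|k|^{-3})$. So it has sum zero, and it is the
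difference sequence of an element of $\ell^1(\Z)$. The errors therefore
telescope when we sum over $n$, and
\begin{equation}\label{eq:potential}
\psi(n)=\psi(0)-h_n(x)+O(1),\qquad n\in\Z .
\end{equation}
Here $h_n$ is extended to negative $n$ by the rule
$h_{n+1}(x)-h_n(x)=h(x+n\alpha)$.

By \eqref{eq:slope} and \eqref{eq:potential}, the function $-\psi$ is at
bounded distance from the piecewise linear interpolation of the sequence
$h_n(x)$. The $A_2$ condition for $e^{2\psi}$, tested on unit intervals,
forces the slopes $h(x+n\alpha)$ to be bounded. So does the discrete $A_2$
condition for $e^{-2h_n(x)}$, tested on pairs of consecutive integers. When
the slopes are bounded, $e^{2\psi}$ is comparable to $e^{-2h_n(x)}$ on
$[n,n+1]$. The two conditions are therefore equivalent.

Finally, $h_{n+k}(x)-h_n(x)=h_k(x+n\alpha)$, so the discrete condition says
that $\sup_{n\in\Z}M(x+n\alpha)<\infty$. By ergodicity, this supremum equals
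the essential supremum of $M$ for almost every $x$.
\end{proof}

\subsection{}
We turn to Theorem \ref{thm:examples}, and write $a=|I|$. The first example
is in the spirit of the observation in \cite{ou} that universality fails
for general measurable sets.

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
Let $S_0=[0,a)$, which is a bounded remainder set. For each $j\geq1$ choose
an interval $\Delta_j'\subset S_0$ such that $\Delta_j'+j\alpha$ is disjoint
from $S_0$, and the intervals $\Delta_j'+k\alpha$, $|k|\leq j$, are
pairwise disjoint. Call their union $O_j$. We let the lengths decrease so
fast that $(2j+1)\sum_{i>j}\mes O_i<|\Delta_j'|$. Then
\[
\Delta_j=\Big\{x\in\Delta_j':x+k\alpha\notin\bigcup_{i>j}O_i
\text{ for all }|k|\leq j\Big\}
\]
has positive measure, and the sets $\Delta_j+k\alpha$ ($j\geq1$,
$|k|\leq j$) are pairwise disjoint. Put
\[
S_1=\Big(S_0\setminus\bigcup_j\Delta_j\Big)\cup\bigcup_j(\Delta_j+j\alpha).
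\]
Then $\1_{S_1}=\1_{S_0}+g-g\circ\tau$, where $g$ is the indicator function
of $\bigcup_j\bigcup_{k=1}^j(\Delta_j+k\alpha)$. Hence $S_1$ is a bounded
remainder set of measure $a$.

By Theorem A(i), $E(\Lambda(I))$ is a Riesz basis in $L^2(S_0)$. Suppose
that it is one in $L^2(S_1)$ too. By Lemma \ref{lem:windows} we can choose
$x_j\in\Delta_j$ such that $\Lambda_{x_j}(S_0)$ and $\Lambda_{x_j}(S_1)$ are
basis sets in $L^2(I)$ with common bounds. Within $(-j,j)$, the second set
is obtained from the first by deleting the point $0$. Along a subsequence
they converge to basis sets $X\ni0$ and $X\setminus\{0\}$, which contradicts
Lemma \ref{lem:limits}(ii).
\end{proof}

\subsection{}
For the second example we perturb the rotation by an unbounded function
which varies slowly along orbits. Braces denote the fractional part.

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
We have $a=\{p\alpha\}$ for an integer $p\neq0$, so $a$ is irrational.
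Choose positive integers $q_j$ with $q_{j+1}\geq3q_j$ such that the numbers
$\theta_j=\{q_j\alpha\}$ satisfy $\theta_1\leq\frac14$ and
$\theta_{j+1}\leq\theta_j/3$. For a small $\eps>0$, to be fixed below, put
\[
\varphi(x)=\eps\sum_{j\geq1}\frac{\cos2\pi q_jx}{j}.
\]
This lacunary series converges in $L^2$ and almost everywhere. By Sidon's
theorem its sum is not essentially bounded (see \cite{zygmund}). Also
$|\varphi\circ\tau-\varphi|\leq2\pi\eps\sum\theta_j\leq3\eps$. So for small
$\eps$ the function $r=a+\varphi\circ\tau-\varphi$ takes values in $(0,1)$.
Define
\[
g_1(x)=\{px+\varphi(x)\},\qquad S_2=\{x:g_1(x)+r(x)\geq1\}.
\]
Then $g_1\circ\tau=g_1+r-\1_{S_2}$, that is,
\[
\1_{S_2}-a=g-g\circ\tau,\qquad g=g_1-\varphi .
\]
In particular $\mes S_2=a$ and $D_n=g-g\circ\tau^n$. If the $D_n$ were
uniformly bounded, averaging over $n$ and using the ergodic theorem would
show that $g$ is essentially bounded. Thus $S_2$ is not a bounded remainder
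set.

The operator $H$ commutes with $\tau$ and annihilates constants, so
$h_n(x)=Hg(x)-Hg(x+n\alpha)$. By the John--Nirenberg inequality, the
exponential of a real sequence with sufficiently small $\bmo$ norm satisfies
$A_2$, with an absolute constant (see \cite[Chapter VI]{garnett}). In view
of Theorem \ref{thm:a2}, it is enough to write $Hg$ as a bounded function
plus a function whose $\bmo$ norm along almost every orbit is smaller than a
suitable absolute constant. We consider $\varphi$ and $g_1$ in turn.

For $0<\theta<1$ we have $\sum_ke(k\theta)/(k-\frac12)=\pi i\,e(\theta/2)$.
Hence
\[
H\varphi(x+n\alpha)=-\pi\eps\sum_j\frac1j
\sin(2\pi n\theta_j+2\pi q_jx+\pi\theta_j).
\]
Let $n$ run over a block of $L$ consecutive integers. The terms with
$\theta_j\leq1/L$ vary in total by at most $C\eps$. The remaining terms have
frequencies $\pm\theta_j$ which are $1/L$-separated modulo $1$. By the large
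sieve inequality \cite{montgomery}, their sum has mean square at most
$C\eps^2\sum j^{-2}$ on the block. So $H\varphi$ has $\bmo$ norm at most
$C\eps$ along almost every orbit, where $C$ is absolute.

Next, let $\delta>0$ and put
\[
v=\frac1N\sum_{n=0}^{N-1}g_1\circ\tau^n-\frac12,\qquad
w=\frac1N\sum_{n=0}^{N-1}\sum_{k=0}^{n-1}g_1\circ\tau^k .
\]
Then $g_1=\frac12+v+w-w\circ\tau$. The function $w$ is bounded, so summation
by parts shows that $H(w-w\circ\tau)$ is bounded. For $0\leq n<N$ we have
\[
g_1(x+n\alpha)=\{g_1(x)+na+\eta_n\},\qquad|\eta_n|\leq3N\eps .
\]
Enclose the fractional part between two continuous periodic functions whose
means are within $\delta/3$ of $\frac12$. Since $a$ is irrational, choosing
first $N$ large and then $\eps$ small gives $\|v\|_\infty\leq\delta$. The
discrete Hilbert transform maps $\ell^\infty$ boundedly into $\bmo$, so $Hv$
has $\bmo$ norm at most $C\delta$ along almost every orbit.

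Thus $Hg=H(w-w\circ\tau)+(Hv-H\varphi)$ has the required form when $\delta$
and $\eps$ are small enough.
\end{proof}


\section{Unbounded discrepancy in BMO}\label{sec:bmo}

In this section we prove Theorem \ref{thm:bmo}. The example is built from
the function $\1_{[c,c+b)}-\1_{[0,b)}$. The measurable coboundary equation
for such functions has been studied by Merrill \cite{merrill} and by Conze
and Marco \cite{conze-marco}, using expansions of $b$ and $c$ in small
multiples of $\alpha$ modulo $1$. We use such expansions to control the mean
oscillation on every block.

\subsection{}
Let $\|x\|$ be the distance from $x$ to $\Z$. We choose positive integers
$n_1,n_2,\dots$ inductively, and write
\[
w_j=\{n_j\alpha\},\qquad m_j=n_1+\dots+n_j,\qquad L_j=2^jm_{j-1}.
\]
We require that $w_1<\frac12$ and that, for $j\geq2$,
\begin{equation}\label{eq:sparse}
w_j\leq w_{j-1}/4,\qquad 2w_j<\|k\alpha\|\quad(1\leq k\leq L_j).
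\end{equation}
Let $b$ be the sum of the $w_j$ with even $j$, and $c$ the sum of those with
odd $j$. Denote by $b_j,c_j$ the corresponding sums over indices at most
$j$. Then $0<b<c<b+c<1$. Choose $\ell\in(b,c)\cap(\zalpha)$ and set
\[
S=[b,\ell)\cup[c,b+c),\qquad \mes S=\ell .
\]

We claim that $b\notin\zalpha$. Suppose that $b\equiv k\alpha\pmod1$. We
have $b_j\equiv k'\alpha$ with $0\leq k'\leq m_j$, and
$0<b-b_j\leq2w_{j+1}$. Hence $0<\|(k-k')\alpha\|\leq2w_{j+1}$. For large $j$
we also have $|k-k'|\leq L_{j+1}$, which contradicts \eqref{eq:sparse}. In
the same way $c\notin\zalpha$. So $\zalpha$ contains the right endpoint
$\ell$ of $S$, but no left endpoint. By Oren's theorem, $\{D_n(0)\}$ is
unbounded.

\subsection{}
For $j\geq2$ define the intervals
\[
I_j=\begin{cases}[b_{j-1},b_j),&j\text{ even},\\
[c_{j-1},c_j),&j\text{ odd},\end{cases}
\qquad I_j'=[b_{j-1}+c_{j-1},\,b_j+c_j).
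\]
The even-numbered $I_j$ partition $[0,b)$, the odd-numbered ones partition
$[w_1,c)$, and the $I_j'$ partition $[w_1,b+c)$. Consequently, at every
point,
\begin{equation}\label{eq:decomp}
\1_S-\mes S=(\1_{[0,\ell)}-\ell)+\sum_{j\geq2}(\1_{I_j'}-\1_{I_j}).
\end{equation}
Modulo $1$ we have $I_j'=I_j+k_j\alpha$, where $k_j\leq m_{j-1}$ is the sum
of the $n_i$ with $i<j$ and $i$ of parity opposite to $j$. Therefore
\[
\1_{I_j'}(x)-\1_{I_j}(x)=g_j(x)-g_j(x+\alpha),\qquad
g_j=\sum_{k=1}^{k_j}\1_{I_j+k\alpha}.
\]

Let $n$ run over a block of $N$ consecutive positive integers, and let
$j\geq2$ be the least index with $N\leq L_j$. We split $D_n(0)$ into three
parts according to \eqref{eq:decomp}.

The first term of \eqref{eq:decomp} contributes a bounded amount, by Hecke's
theorem.

The terms with index $i\geq j$ add up to a signed sum of the indicator
functions of three intervals, each of length at most $2w_j$. By
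\eqref{eq:sparse}, the orbit visits each of these intervals at most once in
$L_j$ consecutive steps. So their contribution to $D_n(0)$ varies by at most
$3$ on the block.

A term with $2\leq i<j$ contributes $g_i(0)-g_i(n\alpha)$. By
\eqref{eq:sparse}, successive visits to any translate of $I_i$ are more than
$L_i$ steps apart. Since $N>L_i$, the average of $g_i(n\alpha)\geq0$ over
the block is at most
\[
\frac{k_i}{N}\Big(\frac{N}{L_i}+1\Big)\leq\frac{2k_i}{L_i}\leq2^{1-i}.
\]
These bounds add up to at most $1$.

On each block, then, $D_n(0)$ differs from a constant by a sequence whose
mean absolute value is bounded independently of the block. Hence
$\{D_n(0)\}\in\bmo$, and Theorem \ref{thm:bmo} is proved. \qed


\section{Remarks}

\subsection{}
The proof also applies to cut-and-project sets on the line with windows of
any dimension. Suppose that $S\subset\R^d$ is Riemann measurable and that
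$E(\Lambda^*(S))$ is a Riesz basis on some multiband set. For almost every
$x$ the coset $x+G^*$ misses $\partial S$. Approximating such an $x$ by
elements of $G^*$ and using Lemma \ref{lem:limits}(i), we obtain statement
(ii) of Lemma \ref{lem:duality}. The argument of Section
\ref{sec:necessity} then shows that $S$ is a bounded remainder set.

\subsection{}
The conditions in Theorem \ref{thm:necessary} are not sufficient when the
window consists of two intervals. In the periodic setting let $d=1$,
$0<\alpha<\frac12$, and
\[
W=S=[0,\alpha)\cup[\tfrac12,\tfrac12+\alpha).
\]
Both sets satisfy \eqref{eq:oren}. But $\Lambda(W)$ is the simple
quasicrystal with rotation $2\alpha$ and window $[0,2\alpha)$, and $S$
violates \eqref{eq:oren} for the group $2\alpha\Z+\Z$. By Corollary
\ref{cor:multiband}, $E(\Lambda(W))$ is not a Riesz basis in $L^2(S)$.

\subsection{}
We do not know whether Theorem \ref{thm:necessary}(ii) holds for every
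Riemann measurable window $W\subset\R$; the proof of Lemma \ref{lem:sieve}
needs $\partial W$ to be finite. Two problems from \cite[Section 6]{kl} are
also not settled here. One is to describe the finite unions of intervals
whose discrepancy is in $\bmo$, a class which by Theorem \ref{thm:bmo} is
strictly larger than Oren's. The other is whether universal Riesz bases with
integer frequencies exist at rational densities. By Theorem
\ref{thm:necessary}(i), the sets $\Lambda(W)$ with multiband windows cannot
provide them at any rational density in $(0,1)$.


\end{document}
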